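\documentclass{llncs}

\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{paralist}
\usepackage{framed}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\teq}{\approx}
\newcommand{\locs}{\mathsf{Loc}}
\newcommand{\data}{\mathsf{Data}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\emp}{\mathsf{emp}}
\newcommand{\wand}{\multimap}
\newcommand{\seplog}{\mathsf{SL}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\cover}{\mathsf{cover}}
\newcommand{\solve}{\mathsf{solve}}
\newcommand{\tr}[1]{\llbracket #1 \rrbracket}
\newcommand{\len}[1]{{|{#1}|}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\sparagraph}[1]{\smallskip\noindent{\bf #1}\ }

\begin{document}

\title{Deciding Separation Logic in SMT by Counting Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
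\institute{}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the main result of
Reynolds, Iosif, Serban and King on quantifier-free Separation Logic
over a base theory: counterexample-guided instantiation decides
satisfiability, and the problem is PSPACE-complete if the base theory is
in PSPACE. We count the cells of a heap by kind, which turns the
separating connectives into addition, and then cap the counters. No
small model theorem, second-order logic or theory of sets is used. The
original statement needs corrections, which we justify by examples. Our
version covers every base theory over which the problem is decidable.
\end{abstract}

\section{Introduction}

Separation Logic ($\seplog$) \cite{Reynolds02} is an assertion language
for programs that manipulate the heap. The atom $t \mapsto u$ describes
a heap of one cell. The formula $\phi * \psi$ cuts the heap into a part
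satisfying $\phi$ and a part satisfying $\psi$, and $\phi \wand \psi$
promises $\psi$ whenever a disjoint heap satisfying $\phi$ is added. For
instance, if $x$ is not $\nil$, then $x \mapsto y \wand \bot$ says that
$x$ is allocated. Both connectives quantify over heaps, the second over
infinitely many, so decidability is an issue even for quantifier-free
formulae.

Reynolds, Iosif, Serban and King \cite{RISK16} study the logic
$\seplog(T)$, whose locations and data are terms of a base theory $T$,
as in an SMT solver. Their procedure translates the input into a formula
with bounded quantifiers and instantiates these on demand. Their main
theorem states that the procedure is sound, complete and terminating.
Its corollary states that satisfiability is PSPACE-complete if
quantifier-free satisfiability in $T$ is in PSPACE.

\sparagraph{Contributions} We prove these results (Theorem
\ref{thm:solve} and Corollary \ref{cor:pspace}) in three steps.
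\begin{compactenum}
\item A heap is replaced by a vector that counts its cells by kind, so
  that disjoint union becomes addition (Section \ref{sec:count}).
\item Only one counter can exceed $1$, and the pigeonhole principle
  shows that it can be capped. What remains is a quantified Boolean
  formula (QBF) over atoms of the base theory (Section \ref{sec:bound}).
\item The instantiation loop is forbidden to repeat an instance. It then
  terminates, and one construction on models justifies both of its
  answers (Section \ref{sec:solve}).
\end{compactenum}
The corollary needs only the first two steps. The one external result we
use is that truth of closed QBF, prenex or not, is PSPACE-complete
\cite{StockmeyerMeyer73}.

The theorem cannot be proved exactly as printed in \cite{RISK16}. The
translation given there does not preserve unsatisfiability, the loop may
diverge, and for some data sorts no decision procedure exists (Section
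\ref{sec:original}). Our procedure therefore uses the new translation and
an amended loop. Our hypothesis on $T$ coincides with the original one
when the data sort is infinite or has a fixed finite size, and in general
it is necessary as well as sufficient.

\sparagraph{Related Work} For $\seplog$ without a base theory,
PSPACE-completeness is due to Calcagno, Yang and O'Hearn
\cite{CYO01,YangPhD}, whose idea for the lower bound we reuse. Their
upper bound introduces a family of equivalences between heaps, transfers
splittings and extensions across them, constructs small representatives,
and deduces that the wand needs only small extensions. The proof in
\cite{RISK16} imports this theory and adds two translation lemmas and
four lemmas about the loop. Calcagno, Gardner and Hague \cite{CGH05}
also start from it, to obtain a compositional translation into
first-order logic with equality. Theirs is the closest precedent for our
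reduction.

Another route rewrites formulae into Boolean combinations of test
formulae \cite{LozesPhD,EIP18,DLM21}, from which one can also get a
translation into QBF \cite{DemriDeters15}. Both routes rest on the fact
that a formula can count unnamed cells only up to a threshold. Lemma
\ref{lemma:cap} is our form of this known fact. The simplification is to
translate first, exactly and without bounds, and to prove the threshold
afterwards, when it is a statement about adding $1$ to a number. We never
compare two heaps or compute a normal form, and a heap is allowed to have
several counting vectors, so aliasing need not be resolved.

Reading composition as addition of vectors is an idea of Dal Zilio,
Lugiez and Meyssonnier \cite{DLM04}, who applied it to ambient logic.
Pagel and Zuleger \cite{PagelZuleger21} use a related abstraction, with a
counter for garbage, under a different semantics of $*$. The guards,
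Skolem symbols and two solver queries of our loop come from
\cite{RISK16}, which builds on model-based instantiation
\cite{GeDeMoura09}.

\section{Preliminaries}

A \emph{theory} $T$ is a multi-sorted signature with a non-empty class of
interpretations, its \emph{models}. As usual, the class is closed under
changing the values of variables, and there is a two-valued Boolean sort.
We write $t^\I$ for the value of a term $t$ in a model $\I$, and
similarly for sets of terms. We fix a sort $\locs$, infinite in every
model, a constant $\nil$ of this sort, and a sort $\data$.

For a finite set $U$ of terms of sort $\data$, let $\cover(U)$ be an atom
that holds in $\I$ iff $U^\I = \data^\I$. A \emph{constraint} is a
Boolean combination of equalities $t \teq u$, Boolean variables and
$\cover$ atoms. If $\data$ is infinite in all models, then $\cover(U)$ is
false. If $\data$ has the same finite size $q$ in all models, then
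$\cover(U)$ says that some $q$ terms of $U$ have distinct values, which
is a quantifier-free formula of polynomial size. In both cases,
$T$-satisfiability of constraints is ordinary quantifier-free
$T$-satisfiability.

\subsection{Separation Logic}

The formulae of $\seplog(T)$ are
\[
\psi ::= t \teq u \mid t \mapsto u \mid \emp \mid \neg\psi \mid
\psi \wedge \psi \mid \psi * \psi \mid \psi \wand \psi ,
\]
where the two sides of $\mapsto$ have sorts $\locs$ and $\data$. We write
$\top$ for $\nil \teq \nil$ and $\bot$ for $\neg\top$. A \emph{heap} over
$\I$ is a finite partial function from $\locs^\I$ to $\data^\I$, viewed
as a set of \emph{cells} $(\ell,v)$ with \emph{address} $\ell$. If $h$
and $h'$ have disjoint domains, we write $h \# h'$ and denote their union
by $h \uplus h'$. Equalities and Boolean connectives have their classical
meaning, and
\[\begin{array}{lcl}
\I,h \models \emp & \iff & h = \emptyset, \\
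\I,h \models t \mapsto u & \iff & h = \{(t^\I,u^\I)\} \text{ and } t^\I \neq \nil^\I, \\
\I,h \models \psi_1 * \psi_2 & \iff & \I,h_1 \models \psi_1 \text{ and }
  \I,h_2 \models \psi_2 \text{ for some splitting } h = h_1 \uplus h_2, \\
\I,h \models \psi_1 \wand \psi_2 & \iff & \I,h \uplus h' \models \psi_2
  \text{ for all } h' \# h \text{ with } \I,h' \models \psi_1 .
\end{array}\]
A formula $\varphi$ is \emph{$(\seplog,T)$-satisfiable} if
$\I,h \models \varphi$ for some model $\I$ of $T$ and some heap $h$.

\section{Reducing $\seplog(T)$ to Addition of Vectors}
\label{sec:count}

Fix an input formula $\varphi$. Let $L$ and $U$ be the sets of terms that
occur in $\varphi$ on the left and on the right of $\mapsto$,
respectively. With two new symbols $\star$ and $\circ$, put
$P = L \times (U \cup \{\star\})$ and $K = P \cup \{\circ\}$. The elements
of $K$ are called \emph{kinds}. In a model $\I$, a cell $(\ell,v)$ has
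\begin{compactitem}[-]
\item kind $(t,u) \in L \times U$ if $\ell = t^\I$ and $v = u^\I$,
\item kind $(t,\star)$ if $\ell = t^\I$ and $v \notin U^\I$,
\item kind $\circ$ if $\ell \notin L^\I$.
\end{compactitem}
Every cell has a kind, and it may have several if terms are aliased. A
vector $a \in \nat^K$ \emph{counts} a heap $h$ if each cell of $h$ can be
tagged with one of its kinds so that each $\kappa \in K$ is used
$a(\kappa)$ times. Thus every heap is counted by some vector.

A heap has no two cells with the same address, and it can hold a value
outside $U^\I$ only if such a value exists. Accordingly, let $\ok(a)$ be
the conjunction of
\begin{align}
& a(p) \leq 1 && \text{for } p \in P, \label{ok1}\\
& a(p) = 0 \vee a(p') = 0 \vee t \not\teq t'
  && \text{for distinct } p = (t,w),\ p' = (t',w') \text{ in } P, \label{ok2}\\
& a(t,\star) = 0 \vee \neg\cover(U) && \text{for } t \in L. \label{ok3}
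\end{align}
Note that $\ok(a)$ does not mention $a(\circ)$, and that $\ok(a+b)$
implies $\ok(b)$.

Figure \ref{fig:rules} rewrites the semantics of each subformula $\psi$
of $\varphi$ as a condition $\tr{\psi}(a)$ on a vector $a$. The variables
$b,c$ range over $\nat^K$, and $e_\kappa$ is the unit vector of kind
$\kappa$.

\begin{figure}[htb]
\[\begin{array}{rcl}
\tr{t \teq u}(a) & \equiv & t \teq u \\[.4ex]
\tr{\emp}(a) & \equiv & a = 0 \\[.4ex]
\tr{t \mapsto u}(a) & \equiv & t \not\teq \nil \wedge
  \bigvee_{(t',u') \in L \times U}
  \bigl(a = e_{(t',u')} \wedge t \teq t' \wedge u \teq u'\bigr) \\[.4ex]
\tr{\neg\psi}(a) & \equiv & \neg\tr{\psi}(a) \\[.4ex]
\tr{\psi_1 \wedge \psi_2}(a) & \equiv & \tr{\psi_1}(a) \wedge \tr{\psi_2}(a) \\[.4ex]
\tr{\psi_1 * \psi_2}(a) & \equiv & \exists b,c \,.\;
  a = b + c \wedge \tr{\psi_1}(b) \wedge \tr{\psi_2}(c) \\[.4ex]
\tr{\psi_1 \wand \psi_2}(a) & \equiv & \forall b \,.\;
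  \bigl(\ok(a+b) \wedge \tr{\psi_1}(b)\bigr) \Rightarrow \tr{\psi_2}(a+b)
\end{array}\]
\caption{Counting Rules}
\label{fig:rules}
\end{figure}

\begin{example}
For $\varphi \equiv x \mapsto y \wand \bot$, the kinds are $(x,y)$,
$(x,\star)$ and $\circ$. The condition $\tr{\varphi}(a)$ simplifies to
$x \teq \nil \vee \neg\ok(a + e_{(x,y)})$, that is, to
$x \teq \nil \vee a(x,y) + a(x,\star) \geq 1$. As expected, $x$ must be
$\nil$ or allocated. \hfill$\blacksquare$
\end{example}

\begin{lemma}\label{lemma:count}
Let $\psi$ be a subformula of $\varphi$. If $a$ counts $h$ in a model
$\I$, then $\I,h \models \psi$ iff $\I \models \tr{\psi}(a)$. Moreover,
$a$ counts some heap in $\I$ iff $\I \models \ok(a)$.
\end{lemma}

\section{A Reduction of $\seplog(T)$ to Quantifiers Over Bounded Counters}
\label{sec:bound}

In a vector that satisfies $\ok$, only the counter of $\circ$ can exceed
$1$. Its exact value stops mattering once it reaches $\len{\psi}$, the
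number of occurrences of atoms in $\psi$.

\begin{lemma}\label{lemma:cap}
Let $\psi$ be a subformula of $\varphi$ and $a \in \nat^K$. If
$a(\circ) \geq \len{\psi}$, then $\tr{\psi}(a)$ and
$\tr{\psi}(a + e_\circ)$ have the same truth value in every model.
\end{lemma}

Let $N$ be the least number of the form $2^r - 1$ that exceeds
$\len{\varphi}$, and let $V = \{0,\ldots,N\}^K$. We write
$\overline{a} \in V$ for the vector $a$ with every entry above $N$
lowered to $N$. Define $\tr{\psi}_N$ by the rules of Figure
\ref{fig:rules}, with all quantifiers restricted to $V$ and the last rule
replaced by
\[
\tr{\psi_1 \wand \psi_2}_N(a) \;\equiv\; \forall b,c \in V \,.\;
\bigl(c = \overline{a+b} \wedge \ok(c) \wedge \tr{\psi_1}_N(b)\bigr)
\Rightarrow \tr{\psi_2}_N(c) .
\]
The translation of the input is
$\Phi \equiv \exists a \in V \,.\; \ok(a) \wedge \tr{\varphi}_N(a)$.

\begin{lemma}\label{lemma:bounded}
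For every model $\I$, we have $\I \models \Phi$ iff $\I,h \models \varphi$
for some heap $h$.
\end{lemma}

We represent each counter by $r$ Boolean variables. Taken one coordinate
at a time, each arithmetic condition in $\Phi$ involves at most three
counters, so it can be spelled out by a truth table with at most
$(N+1)^3$ rows. Each subformula of $\varphi$ is translated once, and $N$
and the number of kinds are polynomial in $\len{\varphi}$. Hence $\Phi$
is computable in polynomial time as a formula built from constraints by
$\neg$, $\wedge$ and quantifiers $\forall\bx$ over tuples of Boolean
variables.

\section{A Counterexample-Guided Procedure for $\seplog(T)$ Inputs}
\label{sec:solve}

The procedure maintains a finite set $\Gamma$ of constraints. To
\emph{assert} a formula, we replace each outermost occurrence of a
quantified subformula by a new Boolean variable $A$, its \emph{guard},
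and add the result to $\Gamma$. We write $\forall\bx.\,\chi_A(\bx)$ for
the subformula that $A$ replaces. For each new guard $A$ we then take a
new tuple $\bk_A$ of Boolean \emph{Skolem variables} and recursively
assert $\neg A \Rightarrow \neg\chi_A(\bk_A)$. The recursion stops because
the quantifier depth decreases. This last formula enters $\Gamma$ as
\[
\neg A \Rightarrow \neg\sigma_A ,
\]
where $\sigma_A$ is $\chi_A(\bk_A)$ with guards in place of its outermost
quantified subformulae.

A false guard is thus backed by a counterexample $\bk_A$. For a true
guard, the procedure in Figure \ref{fig:solve} looks for a counterexample
and asserts the corresponding instance. The set $D_A$, empty when $A$ is
created, records the instances already asserted for $A$. Of the models
$\I$ and $\J$ we need only the values of finitely many Boolean variables,
which can be found by satisfiability tests.

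\begin{figure}[htb]
\begin{framed}
$\solve(\varphi)$: start with $\Gamma = \emptyset$ and assert $\Phi$.
\begin{enumerate}
\item If $\Gamma$ has no model, return ``unsat''. Otherwise pick a model
  $\I$ of $\Gamma$.
\item For each guard $A$ that is true in $\I$, let
  \[\Gamma_A = \Gamma \cup \{A, \neg\sigma_A\} \cup
    \{\bk_A \not\teq \bs \mid \bs \in D_A\}.\]
  If none of these sets has a model, return ``sat''. Otherwise pick such
  a guard $A$ and a model $\J$ of $\Gamma_A$.
\item Let $\bs$ be the tuple of truth values $\bk_A^\J$. Add $\bs$ to
  $D_A$, assert $A \Rightarrow \chi_A(\bs)$, and go to Step 1.
\end{enumerate}
\end{framed}
\caption{The procedure $\solve$. All models are models of $T$.}
\label{fig:solve}
\end{figure}

\begin{theorem}\label{thm:solve}
Suppose that $T$-satisfiability of constraints is decidable. For every
$\seplog(T)$ formula $\varphi$, and however the choices in Steps 1 and 2
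are made, $\solve(\varphi)$:
\begin{enumerate}
\item returns ``unsat'' only if $\varphi$ is $(\seplog,T)$-unsatisfiable,
\item returns ``sat'' only if $\varphi$ is $(\seplog,T)$-satisfiable,
\item terminates.
\end{enumerate}
\end{theorem}

The set $\Gamma$ may grow exponentially, so we obtain the space bound by
evaluating $\Phi$ directly.

\begin{corollary}\label{cor:pspace}
If $T$-satisfiability of constraints is in PSPACE, then
$(\seplog,T)$-satisfiability is PSPACE-complete.
\end{corollary}

\section{Comparison with the Original Statement}
\label{sec:original}

Our results differ from Theorem 1 and Corollary 1 of \cite{RISK16} in the
translation, in the loop and in the $\cover$ atoms. Each of the three
places needs a change. The examples concern the text of the arXiv version
and not its implementation in CVC4.

\begin{example}
The formula $x \mapsto y \wedge \neg(\top * \top)$ is unsatisfiable. On
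this input, the rule for $*$ in \cite[Figure 2]{RISK16} lets
$\top * \top$ split only subsets of $\{c\}$, where $c$ is a fresh
constant. The translated formula is therefore true when the heap is the
cell $(x,y)$ and $x$ differs from $c$ and $\nil$. So the printed procedure
cannot answer ``unsat''. \hfill$\blacksquare$
\end{example}

Our loop creates a new guard for each occurrence of a quantified formula,
and it uses the sets $D_A$ where \cite{RISK16} selects an innermost
candidate guard. That selection rule remains allowed, but it does not
ensure termination by itself.

\begin{example}
Run the loop without the sets $D_A$ on
$\forall x.\,\neg\forall y.\,x \teq y$, with $x,y$ Boolean. Step 1 can
always pick a model in which only the outer guard $A$ is true, so that
$A$ is the only candidate. Here $\sigma_A$ is $\neg B$ for a guard $B$
that is never instantiated. Making $B$ true satisfies
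$\Gamma \cup \{A,\neg\sigma_A\}$ in every round, and the loop runs
forever. \hfill$\blacksquare$
\end{example}

Finally, \cite{RISK16} places no restriction on $\data$, but its Lemmas 2
and 3 take a data value not named in the points-to atoms of the input.
When no such value exists, the logic can detect it. Echenim, Iosif and
Peltier \cite{EIP18} observe a similar effect for finite sets of
locations, and cardinality conditions are a known source of
undecidability in theory combination \cite{BGNRZ06}.

\begin{proposition}\label{prop:necessary}
For every $T$, the $T$-satisfiability of constraints reduces in
polynomial time to $(\seplog,T)$-satisfiability. There is a theory $T$
with quantifier-free satisfiability in NP for which both problems are
undecidable.
\end{proposition}

Consequently, Theorem \ref{thm:solve} applies to every theory for which
$(\seplog,T)$-satisfiability is decidable, and Corollary \ref{cor:pspace}
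to every theory for which it is in PSPACE.

\section{Conclusions}

Counting cells by kind turns quantifier-free $\seplog(T)$ into a QBF over
atoms of the base theory, and the translation is correct in each model
separately. This yields a counterexample-guided decision procedure and the
PSPACE bound, under the weakest possible assumption on $T$. We have not
implemented the procedure and make no claim about its speed in practice.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lemma:count}}

\begin{proof}
Fix $\I$ and a tagging which shows that $a$ counts $h$. Then $\ok(a)$
holds, because distinct cells have distinct addresses and a cell of kind
$(t,\star)$ holds a value outside $U^\I$. We also need the following
converse.
\begin{quote}
(E)\quad If $\ok(a+b)$ holds, then $b$ counts some heap $h' \# h$.
\end{quote}
To build $h'$, take one cell of kind $p$ for each $p \in P$ with
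$b(p) > 0$. Such a cell exists, by (\ref{ok3}) in the case
$p = (t,\star)$. By (\ref{ok1}) we have $b(p) = 1$ and $a(p) = 0$, so by
(\ref{ok2}) its address is shared by no other new cell and by no cell of
$h$ tagged in $P$. The remaining cells of $h$ have addresses outside
$L^\I$. Now add $b(\circ)$ cells with distinct addresses outside the
finite set $L^\I \cup \dom(h)$. This proves (E). Taking $h = \emptyset$
and $a = 0$ in (E) completes the second claim of the lemma.

The first claim follows by induction on $\psi$. Equalities, $\emp$ and the
Boolean connectives are immediate.
\begin{compactitem}[-]
\item $\psi \equiv t \mapsto u$. Since $t \in L$ and $u \in U$, the kinds
  of the cell $(t^\I,u^\I)$ are exactly the pairs $(t',u') \in L \times U$
  with $t'^{\,\I} = t^\I$ and $u'^{\,\I} = u^\I$, and no other cell has
  such a kind. So $h = \{(t^\I,u^\I)\}$ iff $a = e_{(t',u')}$ for one of
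  these pairs.
\item $\psi \equiv \psi_1 * \psi_2$. A splitting $h = h_1 \uplus h_2$
  yields a sum $a = b + c$, by counting the tags on each side. A sum
  $a = b + c$ yields a splitting, by putting $b(\kappa)$ of the cells
  tagged $\kappa$ into $h_1$, for each $\kappa$, and the rest into $h_2$.
  In both cases $b$ counts $h_1$ and $c$ counts $h_2$, so the induction
  hypothesis applies.
\item $\psi \equiv \psi_1 \wand \psi_2$. If $h' \# h$ and $b$ counts $h'$,
  then $a + b$ counts $h \uplus h'$. Hence $\ok(a+b)$ holds and, by
  induction,
  \[
  \I,h' \models \psi_1 \text{ and } \I,h \uplus h' \not\models \psi_2
  \iff \I \models \tr{\psi_1}(b) \wedge \neg\tr{\psi_2}(a+b) .
  \]
  Every $h' \# h$ is counted by some $b$, and by (E) every $b$ with
  $\ok(a+b)$ counts some $h' \# h$. So some heap $h'$ refutes $\psi$ at
  $h$ iff some vector $b$ refutes $\tr{\psi}(a)$. \qed
\end{compactitem}
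\end{proof}

\subsection{Proof of Lemma \ref{lemma:cap}}

\begin{proof}
We use induction on $\psi$. An equality does not depend on $a$. For $\emp$
and $t \mapsto u$ both conditions are false, since $a(\circ) \geq 1$. The
Boolean cases are immediate.
\begin{compactitem}[-]
\item $\psi \equiv \psi_1 \wand \psi_2$. The vector $a$ occurs only in
  $\ok(a+b)$, which ignores the counter of $\circ$, and in
  $\tr{\psi_2}(a+b)$, to which the induction hypothesis applies.
\item $\psi \equiv \psi_1 * \psi_2$, so that
  $a(\circ) \geq \len{\psi_1} + \len{\psi_2}$. If $a = b + c$, then
  $b(\circ) \geq \len{\psi_1}$ or $c(\circ) \geq \len{\psi_2}$, and we add
  $e_\circ$ to such a summand. If $a + e_\circ = b + c$, then
  $b(\circ) > \len{\psi_1}$ or $c(\circ) > \len{\psi_2}$, and we subtract
  $e_\circ$ from such a summand. By induction, neither change affects
  $\tr{\psi_1}(b) \wedge \tr{\psi_2}(c)$. \qed
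\end{compactitem}
\end{proof}

\subsection{Proof of Lemma \ref{lemma:bounded}}

\begin{proof}
Fix $\I$. Since $N \geq 2$, the conditions $\ok(a)$ and
$\ok(\overline{a})$ are equivalent. When they hold, $a$ and $\overline{a}$
differ at most at $\circ$, and $N > \len{\psi}$ for every subformula
$\psi$. Repeated use of Lemma \ref{lemma:cap} then gives
\begin{equation}\label{eq:cap}
\tr{\psi}(a) \iff \tr{\psi}(\overline{a}) \qquad \text{whenever } \ok(a) .
\end{equation}
We show by induction that $\tr{\psi}(a)$ and $\tr{\psi}_N(a)$ are
equivalent for all $a \in V$. Only the two rules with quantifiers need
attention. For $*$, the summands of a vector in $V$ lie in $V$. For
$\wand$, recall that $\ok(a+b)$ implies $\ok(b)$. By (\ref{eq:cap}), the
body of the unbounded rule at $b$ is therefore equivalent to
\[
\bigl(\ok(c) \wedge \tr{\psi_1}(\overline{b})\bigr) \Rightarrow \tr{\psi_2}(c),
\qquad \text{where } c = \overline{a+b} = \overline{a+\overline{b}} .
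\]
As $b$ ranges over $\nat^K$, the vector $\overline{b}$ ranges over $V$, so
the induction hypothesis gives the bounded rule.

Using (\ref{eq:cap}) once more, $\Phi$ holds iff
$\ok(a) \wedge \tr{\varphi}(a)$ holds for some $a \in \nat^K$. By Lemma
\ref{lemma:count}, this means that some heap satisfies $\varphi$. \qed
\end{proof}

\subsection{Proof of Theorem \ref{thm:solve}}

\begin{proof}
By Lemma \ref{lemma:bounded}, it suffices to show that the procedure
decides whether $\Phi$ has a model. The \emph{clauses of $A$} are
$\neg A \Rightarrow \neg\sigma_A$ and the instances
$A \Rightarrow \chi_A(\bs)$, in the form in which they enter $\Gamma$. The
other guards in these clauses are the \emph{children} of $A$. The guards
form a forest, and $\Gamma$ consists of their clauses and of the guarded
form of $\Phi$. Let $S_A$ consist of the guards in $\sigma_A$ and their
descendants. By construction, the formula $\chi_B$ contains no guards, and
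it can contain variables of $\bk_A$ only if $B \in S_A$.

Call $A$ \emph{correct} in a model if it has the same truth value as
$\forall\bx.\,\chi_A(\bx)$. To \emph{reset} a set $S$ of guards that is
closed under children, go through its members $B$ in order of creation.
Give $B$ the truth value of $\forall\bx.\,\chi_B(\bx)$ and, if this is
false, set $\bk_B$ to a counterexample. Later steps do not change the
variables of $\chi_B$. Afterwards, all guards in $S$ are therefore correct
and all their clauses hold.

\smallskip\noindent\emph{Part 1.} Resetting all guards turns any model of
$\Phi$ into a model of $\Gamma$.

\smallskip\noindent\emph{Part 2.} Suppose that Step 2 returns ``sat''. We
show that all guards are correct in $\I$, which gives $\I \models \Phi$.
Otherwise, let $A$ be the incorrect guard created last. Its children are
correct, so $\I$ satisfies $\neg A \Rightarrow \neg\chi_A(\bk_A)$ and also
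$A \Rightarrow \chi_A(\bs)$ for all $\bs \in D_A$. If $A$ were false, the
first formula would make it correct. So $A$ is true, and $\chi_A(\bs)$ is
false in $\I$ for some tuple $\bs$, necessarily outside $D_A$.

Obtain $\J$ from $\I$ by setting $\bk_A$ to $\bs$ and resetting $S_A$. The
variables changed occur in $\Gamma$ only in the clauses of guards in
$S_A$, which now hold, and in $\neg A \Rightarrow \neg\sigma_A$, which
holds because $A$ is true. They do not occur in $\chi_A(\bs)$, so this
formula remains false. The guards in $\sigma_A$ are correct in $\J$, hence
$\sigma_A$ is false too. Thus $\J$ is a model of $\Gamma_A$, contrary to
the outcome of Step 2.

\smallskip\noindent\emph{Part 3.} Each round adds a new Boolean tuple to
some $D_A$. So over the whole run each guard is selected finitely often
and has finitely many children. There are finitely many roots, and the
formula of a child has smaller quantifier depth than that of its parent.
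Hence there are finitely many guards and finitely many rounds. \qed
\end{proof}

\subsection{Proof of Corollary \ref{cor:pspace}}

\begin{proof}
The equalities between terms of $T$ and the $\cover$ atom in $\Phi$
contain no bound variables. Enumerate the truth assignments to these
atoms. For each, test whether the corresponding conjunction of literals
is $T$-satisfiable, and evaluate the closed QBF obtained by substituting
the assignment into $\Phi$. Both tests take polynomial space. By Lemma
\ref{lemma:bounded}, $\varphi$ is satisfiable iff some assignment passes
both.

For hardness we encode truth by allocation, as in \cite{CYO01}. Let
$\theta$ be a closed QBF, written with $\neg$, $\wedge$ and $\forall$, that
binds each of its variables $p_1,\ldots,p_n$ once. Take variables
$x_1,\ldots,x_n$ of sort $\locs$ and $y$ of sort $\data$. Let $\delta$ say
that $x_1,\ldots,x_n,\nil$ are pairwise distinct. It has a model because
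$\locs$ is infinite. Let $\mathrm{Tr}$ commute with $\neg$ and $\wedge$,
and put
\[
\mathrm{Tr}(p_i) \equiv (x_i \mapsto y) * \top, \qquad
\mathrm{Tr}(\forall p_i.\,\eta) \equiv
(\emp \vee x_i \mapsto y) \wand \mathrm{Tr}(\eta) .
\]
Let $\I \models \delta$, let $\eta$ be a subformula of $\theta$, and let
$X$ be a set of variables bound above $\eta$. By induction on $\eta$, the
heap $\{(x_i^\I,y^\I) \mid p_i \in X\}$ satisfies $\mathrm{Tr}(\eta)$ iff
$\eta$ holds when exactly the variables in $X$ are true. Indeed, at
$\forall p_i$ the address $x_i^\I$ is still free, so the wand ranges over
two extensions, one for each value of $p_i$. Hence $\theta$ is true iff
$\delta \wedge \emp \wedge \mathrm{Tr}(\theta)$ is satisfiable. \qed
\end{proof}

\subsection{Proof of Proposition \ref{prop:necessary}}

\begin{proof}
Given a constraint, take new variables $x$ of sort $\locs$ and $y$ of sort
$\data$. If $x^\I \neq \nil^\I$, the formula
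\[
\mathsf{one} \equiv \neg(\neg\emp * \neg\emp) \wedge (x \mapsto y \wand \bot)
\]
holds exactly on the heaps $\{(x^\I,v)\}$ with $v \in \data^\I$. So the
empty heap satisfies $\mathsf{one} \wand \bigvee_{u \in U} x \mapsto u$ iff
$\cover(U)$ holds. Replace every $\cover$ atom of the constraint in this
way, and conjoin $\emp \wedge x \not\teq \nil$. The result is an
equisatisfiable $\seplog(T)$ formula.

Now let $H$ be an undecidable set of positive integers. Let $T$ have
distinct sorts $\locs$ and $\data$, and no function symbols other than
$\nil$, the Boolean constants and if-then-else. Its models are all the
interpretations in which $\locs$ is countably infinite and the cardinality
of $\data$ lies in $H \cup \{\aleph_0\}$. Adding elements to $\data$ does
not affect quantifier-free formulae, so quantifier-free $T$-satisfiability
is that of pure equality, which is in NP. However, the constraint
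$\cover(\{y_1,\ldots,y_q\}) \wedge \bigwedge_{i<j} y_i \not\teq y_j$ is
$T$-satisfiable iff $q \in H$. \qed
\end{proof}

\end{document}
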